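\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MSD}{\mathrm{MSD}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Max-sum diversification with linearly many oracle calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\emph{Max-sum diversification} is a standard model for selecting items that are both relevant and varied. One looks for a feasible subset of $n$ items that maximizes a monotone submodular function plus the sum of the pairwise metric distances in the subset. Under a cardinality or matroid constraint the problem has a $1/2$-approximation, and no larger constant is possible if planted cliques are hard to find. Zadicario and Milo asked whether the factor $1/2-\epsilon$ can be reached under a cardinality constraint with $O_\epsilon(n)$ oracle calls.

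We show that it can, by a deterministic algorithm, and under every matroid constraint of rank at least three. For deterministic algorithms this is best possible in three respects. Any constant factor requires $\Omega(n)$ calls, any constant above $1/2$ requires $\Omega(n^2)$ calls, and the statement fails for matroids of rank two.

The algorithm linearizes the distance term at the current basis, finds an improving direction in one scan of the ground set, and follows it by exchanging a whole block of elements. The number of iterations depends on $\epsilon$ only. A randomized version reads just $O_\epsilon(n\log n)$ of the pairwise distances. For cardinality constraints we also give a differentially private algorithm with $O_\epsilon(n)$ calls.
\end{abstract}

\section{Introduction}

A summary of a large collection of documents, products or query answers has to meet two demands. It should cover what matters in the collection, and its entries should not resemble each other. Coverage has diminishing returns and is commonly modeled by a submodular function. Resemblance is measured by a distance between the items.

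The model of Borodin, Jain, Lee and Ye~\cite{BJLY}, which extends that of Gollapudi and Sharma~\cite{GS}, adds up these two criteria. Let $X$ be a set of $n$ items, let $f:2^X\to\R_{\ge0}$ be monotone and submodular, and let $d$ be a metric on $X$. Write $d(S)=\sum_{\{x,y\}\subseteq S}d(x,y)$. Given a matroid $\M=(X,\I)$ of rank $k$, the \emph{max-sum diversification} ($\MSD$) problem is
\[
  \text{maximize}\quad \phi(S)=f(S)+d(S)\qquad\text{subject to}\quad S\in\I .
\]
Its optimal value is denoted by $\OPT$. The uniform matroid gives the cardinality constraint $|S|\le k$. An \emph{oracle call} returns $f(S)$ or $d(S)$ for a set $S\subseteq X$ chosen by the algorithm. Tests of membership in $\I$ are called \emph{independence queries} and are counted separately.

\bigskip
\noindent
The approximability of $\MSD$ is well understood. For $f=0$ and a cardinality constraint, Ravi, Rosenkrantz and Tayi~\cite{RRT} obtained a constant factor, and Hassin, Rubinstein and Tamir~\cite{HRT} the factor $1/2$. Borodin et al.~\cite{BJLY} reached $1/2$ for general $f$, by a greedy algorithm for cardinality constraints and by local search for matroids; see also~\cite{AMT}. They also showed that no larger constant is possible under the planted clique assumption. For distances of negative type and $f=0$, Cevallos, Eisenbrand and Zenklusen gave approximation schemes through convex programming~\cite{CEZ16} and through local search~\cite{CEZ17}. The latter paper also allows a submodular term. Ghadiri, Santiago and Shepherd~\cite{GSS} treat relaxed triangle inequalities.

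These algorithms are expensive when $k$ is large. The greedy algorithm makes about $nk$ calls, and local search makes as many in each step. For a submodular function alone, linearly many calls give the factor $1-1/e-\epsilon$ under a cardinality constraint~\cite{MBKVK}, and a constant number of passes over $X$ gives $1/2-\epsilon$ under a matroid constraint~\cite{HTW}. Those results do not apply to $\phi$, because $d(S)$ is supermodular. Recently, Zadicario and Milo~\cite{ZM} designed faster algorithms for $\MSD$ that are also differentially private. Their fastest one makes a linear number of calls and has a constant factor below $1/2$.

\subsubsection*{Contributions of this paper}

Zadicario and Milo leave the following question open. Can the factor $1/2-\epsilon$ be achieved under a cardinality constraint with $O_\epsilon(n)$ oracle calls?

The answer is yes. Moreover, no randomness is needed, and the constraint can be a matroid.

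\begin{theorem}\label{thm:main}
Let $0<\epsilon<1/2$, and suppose that $\M$ is uniform or has rank at least three. There is a deterministic polynomial-time $(1/2-\epsilon)$-approximation algorithm for $\MSD$ that makes $O(n/\epsilon^5)$ oracle calls and $O(n\log(k+2)/\epsilon^5)$ independence queries.
\end{theorem}

\noindent
The main case is that of large rank. There the algorithm maintains a basis $S$ and repeats two steps.
\begin{enumerate}[a)]
\item We replace the distance term by its linearization at $S$ and scan the ground set once. The scan returns an independent set $T$, divided into a number of parts that depends only on $\epsilon$. The first-order gains of these parts add up to almost the first-order gain of an optimal solution.
\item We cut the parts into blocks of at most $\epsilon k$ elements, and move the best block into $S$ in place of a cheapest set of the same size. The linearization is accurate for such a block. As long as $S$ is not good enough, the exchange therefore gains a constant fraction of $\OPT$.
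\end{enumerate}
Step b) can be read as a short Frank--Wolfe step in the base polytope that is rounded immediately. The algorithm thus never evaluates a multilinear extension.

We add three further results. If distances can only be read one pair at a time, then $O_\epsilon(n\log n)$ of them suffice, for any rank (Theorem~\ref{thm:pairs}). The question of~\cite{ZM} also has a positive answer when privacy is required (Theorem~\ref{thm:private}); this follows from a separate and simpler argument, which is limited to cardinality constraints. Finally, we prove unconditional lower bounds for deterministic algorithms (Theorem~\ref{thm:lower}). They show that none of the following can be improved in Theorem~\ref{thm:main}: the linear number of calls, the constant $1/2$, and the exclusion of general matroids of rank two.

\section{Preliminaries}

This section fixes notation and lists the standard facts that we use. We write $A+e$ and $A-e$ for adding and removing an element, $\chi^A$ for the characteristic vector of $A$, and $w(A)=\sum_{e\in A}w(e)$ for weights $w$.

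\subsubsection*{Distances}

A \emph{distance} is a symmetric function $d:X\times X\to\R_{\ge 0}$ with $d(x,x)=0$. Let $D$ be its matrix. For sets $A,B$, which may intersect, put $d(A,B)=(\chi^A)^TD\chi^B$, and abbreviate $d(\{e\},B)$ to $d(e,B)$. Note that $d(A,A)=2d(A)$. The value $d(e,S)$ costs two oracle calls, since it equals $d(S+e)-d(S-e)$.

The distance is a \emph{metric} if it obeys the triangle inequality. It is of \emph{negative type} if $b^TDb\le0$ for every vector $b$ whose entries sum to zero. Our main algorithm handles both cases. We put $\sigma=1$ in the first case and $\sigma=2$ in the second. Then
\begin{equation}\label{eq:tri}
  d(x,y)\le\sigma\bigl(d(x,z)+d(z,y)\bigr)\qquad\text{for all }x,y,z\in X,
\end{equation}
where for negative type one takes $b=\chi^{\{x\}}+\chi^{\{y\}}-2\chi^{\{z\}}$. Summing~\eqref{eq:tri} over all $\{x,y\}\subseteq A$ and $z\in B$, as in~\cite{RRT}, gives
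\begin{equation}\label{eq:star}
  |B|\,d(A)\le\sigma(|A|-1)\,d(A,B).
\end{equation}

\subsubsection*{Submodular functions}

Write $f(A\mid B)=f(A\cup B)-f(B)$. As $f$ is monotone and submodular, this quantity is nonnegative, does not increase when $B$ grows, and is at most $\sum_{e\in A}f(e\mid B)$. For an ordered set $S=\{s_1,\dots,s_k\}$ put $\nu(s_i)=f(s_i\mid\{s_1,\dots,s_{i-1}\})$. Then
\begin{equation}\label{eq:nu}
  \nu(S)\le f(S)\qquad\text{and}\qquad f(S\mid B)\le\nu(S\setminus B)\quad\text{for all }B\subseteq X .
\end{equation}
For the second inequality, add the elements of $S\setminus B$ to $B$ in order. When $s_i$ is added, all of $s_1,\dots,s_{i-1}$ are present.

\subsubsection*{Matroids}

We refer to~\cite{Schrijver} for background. The rank function $r$ of $\M$ is monotone and submodular. A set $A$ \emph{spans} $e$ if $r(A+e)=r(A)$. An independent set whose elements are all spanned by $A$ has size at most $|A|$. If $T$ is independent and $T+e$ is not, then $T+e$ contains a unique circuit, and removing any element of this circuit restores independence. By a theorem of Brualdi~\cite{Brualdi}, two bases can be indexed as $S=\{s_1,\dots,s_k\}$ and $O=\{o_1,\dots,o_k\}$ so that each $S-s_i+o_i$ is a basis and $o_i=s_i$ whenever $o_i\in S$.

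We delete all loops at the start, at the cost of $n$ independence queries. Since $f$ and $d(\cdot)$ are monotone, it is enough to compare our solutions with bases.

\section{A direction that can be found in one scan}

Fix an integer $h\ge1$ and put $\delta=1/h$. In this section the distance term is represented by arbitrary nonnegative weights $a$. We would like to find an independent set $T$ that nearly maximizes $f(T\mid S)+a(T)$, but this is a hard problem. However, $T$ will be used only one part at a time, so it suffices to measure the gain of each part separately. For this weaker goal there is almost no loss.

\begin{lemma}\label{lem:scan}
Given $S\subseteq X$ and $a:X\to\R_{\ge0}$, one can compute an independent set $T$, a partition of $T$ into $h^2$ possibly empty parts, and weights $w\ge a$ on $X$ such that
\begin{enumerate}[i)]
\item $f(P\mid S)+a(P)\ge w(P)$ for every subset $P$ of a part, and
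\item $(1+\delta)^2\,w(T)\ge f(O\mid S)+a(O)$ for every independent set $O$.
\end{enumerate}
The computation is deterministic and takes $O(h^2n)$ oracle calls and $O(n\log(k+2))$ independence queries.
\end{lemma}

\begin{proof}
We maintain disjoint sets $U_1,\dots,U_{h^2}$ with union $U$, and an independent set $T\subseteq U$. All are empty at first. The elements $e\in X$ are processed once, in any order. On reaching $e$, we fix its weight for good as
\[
  w(e)=a(e)+\max_{j}f(e\mid S\cup U_j).
\]
If $T+e$ is independent, let $\theta(e)=0$. Otherwise let $t$ be a lightest element of $T$ in the circuit of $T+e$, and let $\theta(e)=w(t)$. We \emph{accept} $e$ if $w(e)>(1+\delta)\theta(e)$. An accepted element is added to a set $U_j$ that attains the maximum above, and it is added to $T$. If there was a circuit, then $t$ leaves $T$ but stays in $U$. At the end, the parts are the sets $T\cap U_j$.

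To find $t$, keep $T$ sorted by nonincreasing weight, and use binary search to locate the shortest prefix that spans $e$. The last element of this prefix can be taken as $t$. This gives the stated numbers of calls and queries.

For i), let $P\subseteq U_j$ and add its elements to $S$ in the order of the scan. The elements of $P$ that precede $e$ were in $U_j$ when $e$ was accepted. Hence adding $e$ increases $f$ by at least $w(e)-a(e)$, which proves i). If $P=U_j$, each of these estimates is an equality, so
\begin{equation}\label{eq:bin}
  f(U_j\mid S)\le w(U_j).
\end{equation}

For ii), we first compare $T$ with $U$. Accepting $e$ raises $w(U)$ by $w(e)$, and it raises $w(T)$ by $w(e)-\theta(e)\ge\frac{\delta}{1+\delta}w(e)$. Thus $w(U)\le\frac{1+\delta}{\delta}w(T)$, and at the end some index $j$ satisfies
\begin{equation}\label{eq:light}
  w(U_j)\le\delta^2w(U)\le\delta(1+\delta)\,w(T).
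\end{equation}

Next we compare $T$ with $O$. For $\tau>0$ let $T^\tau=\{t\in T:w(t)\ge\tau\}$. The span of $T^\tau$ never shrinks during the scan. Indeed, if $t\in T^\tau$ is replaced by $e$, then all other elements of the circuit have weight at least $\tau$, and they span $t$. Moreover, if $w(e)\ge(1+\delta)\tau$, then $T^\tau$ spans $e$ right after $e$ is processed. This is clear if $e$ is accepted. If it is rejected, then $\theta(e)\ge\tau$, so its circuit lies in $T^\tau+e$. At the end we therefore have
\[
  |\{o\in O:w(o)\ge(1+\delta)\tau\}|\le|T^\tau| .
\]
Integration over $\tau$ gives $w(O)\le(1+\delta)w(T)$.

Finally, $U_j$ only grows, so its final value satisfies $w(o)\ge a(o)+f(o\mid S\cup U_j)$ for all $o$. Hence
\[
  (1+\delta)w(T)\ge w(O)\ge a(O)+f(O\mid S\cup U_j)\ge a(O)+f(O\mid S)-f(U_j\mid S).
\]
By~\eqref{eq:bin} and~\eqref{eq:light}, the subtracted term is at most $\delta(1+\delta)w(T)$. This proves ii).
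\end{proof}

\begin{remark}
The replacement rule is that of the streaming algorithms in~\cite{CK,CGQ}. Measuring marginal values against all accepted elements appears in~\cite{BDKP}, and the binary search in~\cite{CLSSW}. Distributing elements among several sets, as a substitute for random sampling, is an idea from deterministic submodular maximization~\cite{BFG,BF}.
\end{remark}

\section{MSD under a matroid constraint}

We first treat matroids of large rank, where distances of negative type can be included at no extra cost. Together with the short argument for small rank given afterwards, the next theorem yields Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:large}
Let $d$ be a metric ($\sigma=1$) or of negative type ($\sigma=2$). Let $0<\epsilon<1/2$ and $k\ge2\lceil32/\epsilon\rceil$. With $O(n/\epsilon^5)$ oracle calls and $O(n\log k/\epsilon^5)$ independence queries, one can deterministically compute a basis $S$ such that every basis $O$ satisfies
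\[
  f(S)+d(S)\ge\Bigl(\frac12-\epsilon\Bigr)f(O)+\Bigl(\frac\sigma2-\epsilon\Bigr)d(O).
\]
\end{theorem}

All bases lie in the hyperplane $\sum_ex_e=k$. We need two facts on the linearization of $\frac12x^TDx$ within this hyperplane: it detects a much better basis, and it is accurate for short moves. For negative type, the first fact is the concavity of the quadratic form on the hyperplane, which was introduced into this problem in~\cite{CEZ16} and applied to local search in~\cite{CEZ17}. The second fact bounds the cross term of an exchange. For single swaps, this term is the rounding loss analyzed in~\cite{CEZ16,GSS}.

\begin{lemma}\label{lem:lin}
Let $S$ be a set of size $k\ge1$.
\begin{enumerate}[i)]
\item If $|O|=k$, then $d(O,S)\ge d(O)+(\sigma-1)\,d(S)$.
\item If $\chi^B=\chi^S+\chi^P-\chi^R$ and $|P|=|R|\le\delta k/2$, then
\[
  d(B)\ge d(S)+(1-\delta)\,d(P,S)-(1+\delta)\,d(R,S).
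\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a metric, i) follows from~\eqref{eq:star}. For negative type, it is the inequality $b^TDb\le0$ with $b=\chi^O-\chi^S$. For ii), expand the quadratic form:
\[
  d(B)=d(S)+d(P,S)-d(R,S)+d(P)+d(R)-d(P,R).
\]
Summing~\eqref{eq:tri} over $x\in P$, $y\in R$ and $z\in S$ gives $k\,d(P,R)\le\sigma|P|\bigl(d(P,S)+d(R,S)\bigr)$. It remains to note that $\sigma|P|\le\delta k$.
\end{proof}

The next lemma bounds the cost of making room for new elements. It is a weighted consequence of the multiple exchange property of bases~\cite{GM}, and we include a direct proof.

Let $S$ be a basis with costs $c:S\to\R_{\ge0}$, and let $P$ be independent. Extend $P$ to a basis $B_P$ by going through $S$ in order of nonincreasing cost and adding each element that keeps the set independent. Put $R_P=S\setminus(B_P\setminus P)$. Then, also if $P$ meets $S$,
\[
  \chi^{B_P}=\chi^S+\chi^P-\chi^{R_P},\qquad |R_P|=|P|,\qquad S\setminus B_P\subseteq R_P .
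\]

\begin{lemma}\label{lem:room}
If $\mathcal P$ is a partition of an independent set $T$, then $\sum_{P\in\mathcal P}c(R_P)\le c(S)$.
\end{lemma}

\begin{proof}
For $\tau>0$ let $S^\tau=\{s\in S:c(s)\ge\tau\}$. These elements are examined first, so exactly $r(P\cup S^\tau)-|P|$ of them are added to $P$. Since $r(S^\tau)=|S^\tau|$, we get
\[
  |R_P\cap S^\tau|=|P|-\bigl(r(P\cup S^\tau)-r(S^\tau)\bigr).
\]
Submodularity of $r$, together with $r(T\cup S^\tau)\ge|T|$, now gives
\[
  \sum_{P\in\mathcal P}|R_P\cap S^\tau|\le|T|-\bigl(r(T\cup S^\tau)-r(S^\tau)\bigr)\le|S^\tau| .
\]
The lemma follows by integration over $\tau$.
\end{proof}

\subsection*{The exchange procedure}

Let $h=\lceil32/\epsilon\rceil$ and $\delta=1/h$, so that $k\ge2h$. Progress is measured by
\[
  \Phi(S)=f(S)+\sigma\,d(S),
\]
which equals $\phi(S)$ for a metric and never exceeds $2\phi(S)$. One iteration transforms a basis $S$ as follows.
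\begin{enumerate}[1.]
\item Obtain numbers $\ell(e)\ge0$ with
\begin{equation}\label{eq:est}
  \ell(e)\le d(e,S)\le(1+\delta)\,\ell(e)\qquad\text{for all }e\in X .
\end{equation}
For Theorem~\ref{thm:large} we simply take $\ell(e)=d(e,S)$. The tolerance will be used later.
\item Apply Lemma~\ref{lem:scan} with $a=\sigma\ell$ to obtain $T$, its parts, and $w$.
\item Cut each part into as few \emph{blocks} as possible, each of size at most $p=\lfloor\delta k/2\rfloor$.
\item Order $S$ arbitrarily and define the costs $c=\nu+\sigma\ell$ on $S$. For each block $P$, compute $B_P$, $R_P$ and
\[
  g(P)=(1-\delta)\,w(P)-(1+\delta)^2c(R_P).
\]
\item Replace $S$ by $B_P$ for a block $P$ that maximizes $g(P)$. If $T$ is empty, keep $S$.
\end{enumerate}
Starting from any basis $S_0$, we perform $N=2h^3$ iterations and obtain bases $S_1,\dots,S_N$. Among $S_0,\dots,S_N$ we output one that maximizes $f(S)+\frac12\ell(S)$, where $\ell$ is the vector of Step~1 for the basis in question. By~\eqref{eq:est}, this quantity lies between $\phi(S)/(1+\delta)$ and $\phi(S)$.

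Since $\delta k/2\ge1$, we have $p\ge\delta k/4$. The number of blocks is therefore at most $h^2+k/p\le h^2+4h\le2h^2$. An iteration takes $O(h^2n)$ oracle calls and $O(n\log k+h^2k)$ independence queries, which gives the bounds claimed in Theorem~\ref{thm:large}.

To analyze the output, fix a basis $O$. Call a basis $S$ \emph{poor} if $\phi(S)<(\frac12-15\delta)\,\Phi(O)$. We first derive the theorem from the following lemma, and then prove the lemma.

\begin{lemma}\label{lem:progress}
An iteration that starts from a poor basis increases $\Phi$ by more than $\Phi(O)/N$.
\end{lemma}

\noindent
If $S_0,\dots,S_{N-1}$ are all poor, then $2\phi(S_N)\ge\Phi(S_N)>\Phi(O)$, so $S_N$ is not poor. Thus at least one of the bases is not poor, and the output has value at least
\[
  \frac{\frac12-15\delta}{1+\delta}\,\Phi(O)\ \ge\ \Bigl(\frac12-16\delta\Bigr)\bigl(f(O)+\sigma\,d(O)\bigr).
\]
As $16\sigma\delta\le\epsilon$, this proves Theorem~\ref{thm:large}.

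\begin{proof}[Proof of Lemma~\ref{lem:progress}]
We first show that $g(P)$ is a lower bound on the gain of a block $P$. Since $B_P\cup S=P\cup S$, inequality~\eqref{eq:nu} and Lemma~\ref{lem:scan}\,i) give
\[
  f(B_P)-f(S)=f(P\mid S)-f(S\mid B_P)\ge w(P)-\sigma\ell(P)-\nu(R_P).
\]
By Lemma~\ref{lem:lin}\,ii) and~\eqref{eq:est},
\[
  d(B_P)-d(S)\ge(1-\delta)\,\ell(P)-(1+\delta)^2\ell(R_P).
\]
Add $\sigma$ times the second inequality to the first and use $\sigma\ell(P)\le w(P)$. The result is
\begin{equation}\label{eq:gain}
  \Phi(B_P)-\Phi(S)\ge g(P).
\end{equation}

Next we sum over the blocks. Put
\[
  A=f(O\mid S)+\sigma\,d(O,S),\qquad C=f(S)+2\sigma\,d(S),\qquad G=\Phi(O)-2\phi(S).
\]
Lemma~\ref{lem:scan}\,ii) and~\eqref{eq:est} give $w(T)\ge(1+\delta)^{-3}A$. Lemma~\ref{lem:room}, together with~\eqref{eq:nu} and~\eqref{eq:est}, gives $\sum_Pc(R_P)\le c(S)\le C$. Therefore
\[
  \sum_Pg(P)\ge(1-4\delta)A-(1+3\delta)C .
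\]
For both values of $\sigma$ we have $\sigma(\sigma-1)=2(\sigma-1)$. So Lemma~\ref{lem:lin}\,i) implies
\[
  A\ge f(O)-f(S)+\sigma\,d(O)+2(\sigma-1)\,d(S)=C+G ,
\]
and hence $\sum_Pg(P)\ge(1-4\delta)G-7\delta C$. As $S$ is poor, $G>30\delta\,\Phi(O)$ and $C\le4\phi(S)<2\Phi(O)$. With $1-4\delta\ge\frac12$ we obtain $\sum_Pg(P)>\delta\,\Phi(O)$. There are at most $2h^2$ blocks, so one of them has $g(P)>\Phi(O)/(2h^3)$. Now apply~\eqref{eq:gain}.
\end{proof}

\subsection*{Matroids of small rank}

When $k$ is bounded in terms of $\epsilon$, the single-swap local search of~\cite{AMT,BJLY} is fast enough. We include the analysis, to show that it may start from any basis if $k\ge3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:large} we may assume that $k<2h$. Let $O$ be an optimal basis.

Suppose that $k\ge3$. Let $S$ be any basis, and index $S$ and $O$ as in Brualdi's theorem. Since $f(S-s_i+o_i)-f(S)\ge f(o_i\mid S)-\nu(s_i)$, we have
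\[
  \sum_i\bigl(f(S-s_i+o_i)-f(S)\bigr)\ge f(O\mid S)-f(S)\ge f(O)-2f(S).
\]
Now sum $d(o_i,o_j)\le d(o_i,s_l)+d(o_j,s_l)$ over all $i<j$ and $l\notin\{i,j\}$, and divide by $k-2$. This gives $d(O)\le\sum_{i\ne l}d(o_i,s_l)$, so
\[
  \sum_i\bigl(d(S-s_i+o_i)-d(S)\bigr)=\sum_{i\ne l}d(o_i,s_l)-2d(S)\ge d(O)-2d(S).
\]
Let $S'$ be a best basis among those that differ from $S$ by at most one swap. The two displays show that
\[
  \OPT-2\phi(S')\le(1-2/k)\bigl(\OPT-2\phi(S)\bigr).
\]
After $\lceil k\ln(1/\epsilon)\rceil$ such steps, the value is at least $(\frac12-\epsilon)\OPT$. A step takes $O(nk)$ calls and queries, so the total is $O(n\epsilon^{-2}\log(1/\epsilon))$.

If $k\le1$, we enumerate all solutions. If $\M$ is uniform of rank two, we fix any element $s$ and return the best pair that contains it. This pair is optimal if $s\in O$. Otherwise $\phi(\{s,o_1\})+\phi(\{s,o_2\})\ge f(O)+d(O)$, so the pair has value at least $\OPT/2$.
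\end{proof}

\subsection*{Reading few distances}

Evaluating $d(e,S)$ from the distance matrix takes $k$ lookups. This factor can be replaced by $\log n$ with the weighted sampling of Chechik, Cohen and Kaplan~\cite{CCK}.

\begin{theorem}\label{thm:pairs}
In Theorems~\ref{thm:main} and~\ref{thm:large}, the calls to $d(\cdot)$ can be replaced by $O(n\log n/\epsilon^5)$ lookups of single distances $d(x,y)$. The resulting algorithm is randomized and meets the stated guarantee with probability at least $1-1/n$.
\end{theorem}

\begin{proof}
In the case of small rank, a step only needs the $nk$ distances between $X$ and the current basis. Let then $k\ge2h$. Since $N\le n^3$, it suffices to establish~\eqref{eq:est} for a given basis $S$ with $O(h^2n\log n)$ lookups and failure probability at most $n^{-5}$.

Draw $O(\log n)$ uniform elements of $S$, compute their total distances to $S$ exactly, and let $z$ be one with the smallest total. The mean of $d(s,S)$ over $s\in S$ is $2d(S)/k$. By Markov's inequality, $d(z,S)\le4d(S)/k$ except with probability $n^{-6}$. In that case, \eqref{eq:star} and~\eqref{eq:tri} give, for every $e\in X$,
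\[
  d(z,S)\le8\,d(e,S),\qquad k\,d(e,z)\le2\bigl(d(e,S)+d(z,S)\bigr)\le18\,d(e,S).
\]
Define a distribution on $S$ by $\pi(s)=\frac1{2k}+\frac{d(z,s)}{2d(z,S)}$, or by $\pi(s)=\frac1k$ if $d(z,S)=0$. For $s$ drawn from $\pi$, the variable $d(e,s)/\pi(s)$ has mean $d(e,S)$, and
\[
  0\le\frac{d(e,s)}{\pi(s)}\le\frac{2d(e,z)+2d(z,s)}{\pi(s)}\le4k\,d(e,z)+4d(z,S)\le104\,d(e,S).
\]
By Hoeffding's inequality, the average of $O(h^2\log n)$ samples has relative error at most $\delta/3$, except with probability $n^{-7}$. Let $\ell(e)$ be this average divided by $1+\delta/3$. A union bound over $e$ gives~\eqref{eq:est}.
\end{proof}

\begin{remark}
For $f=0$ and distances of negative type, Theorem~\ref{thm:pairs} gives the factor $1-\epsilon$ from $O_\epsilon(n\log n)$ lookups, once $k\ge2\lceil32/\epsilon\rceil$. The convex program of~\cite{CEZ16} involves the whole distance matrix, and a single step of the local search in~\cite{CEZ17} involves about $nk$ of its entries.
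\end{remark}

\section{Privacy and lower bounds}

In this section $d$ is a metric. The question that we started from was posed in a paper on private algorithms, and the exchange procedure is not private. For a cardinality constraint we therefore give a second algorithm. It combines the greedy rule of~\cite{BJLY} with the subsampling of~\cite{MBKVK}, and it stops shortly before the end, where the samples would become large. The selections are made private in the usual way~\cite{MBKK}.

Suppose that $f$ and $d$ depend on a data set, and that changing one record changes $f(A)$ and $d(A)$ by at most $\Delta$ whenever $|A|\le k$. A randomized procedure is \emph{$\rho$-differentially private} if such a change alters the probability of each outcome by a factor of at most $e^\rho$. Given a set $Z$ of candidates whose scores change by at most $\Delta'$, the \emph{exponential mechanism}~\cite{MT} selects a candidate with probability proportional to $\exp(\rho\cdot\text{score}/(2\Delta'))$. It is $\rho$-differentially private, and its expected score is within $2\Delta'\ln|Z|/\rho$ of the maximum.

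\begin{theorem}\label{thm:private}
Let $2\le k\le n$, $0<\epsilon<1/2$ and $\rho>0$. There is an algorithm that makes $O(n\log^2(2/\epsilon))$ oracle calls and returns a set $S$ with $|S|\le k$ and
\[
  \E[\phi(S)]\ge\Bigl(\frac12-2\epsilon\Bigr)\OPT-\frac{3k\Delta\ln n}{\rho}.
\]
It is an adaptive composition of at most $k$ steps that are $\rho$-differentially private. In particular, it is $k\rho$-differentially private.
\end{theorem}

\begin{proof}
Let $\psi=\frac12f+d$, $k'=\lceil(1-\epsilon)k\rceil$ and $S_0=\emptyset$. For $i=0,\dots,k'-1$, draw $\lceil n\ln(1/\epsilon)/(k-i)\rceil$ independent uniform elements of $X\setminus S_i$. Select an element $u$ from the set of those drawn, by the exponential mechanism with score $\psi(S_i+u)$ and $\Delta'=3\Delta/2$. Put $S_{i+1}=S_i+u$. The output is $S=S_{k'}$. Each step is $\rho$-differentially private. Since $k-i>\epsilon k$ in all steps, we have $\sum_i1/(k-i)\le1+\ln(1/\epsilon)$, which bounds the number of calls.

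Let $O$ be an optimal set of size $k$. Fix $i$ and put $A=O\cap S_i$, $B=S_i\setminus O$ and $C=O\setminus S_i$. The analysis in~\cite{BJLY} rests on the inequality
\begin{equation}\label{eq:bjly}
  i\,|C|\,d(O)\le k(k-1)\,d(C,S_i).
\end{equation}
To verify it, note that $|A|+|C|=k$ and $(k-i)|A|+k|B|=i|C|$. Hence~\eqref{eq:star} gives
\begin{align*}
  i\,|C|\,\bigl(d(A)+d(A,C)\bigr)&\le i\,(k-1)\,d(A,C),\\
  i\,|C|\,d(C)&\le(k-1)\bigl((k-i)\,d(A,C)+k\,d(B,C)\bigr),
\end{align*}
and the sum of these two inequalities is~\eqref{eq:bjly}.

As $|C|\ge k-i$, some draw lands in $C$ with probability at least $1-\epsilon$, and the first such draw is uniform in $C$. All marginal values of $\psi$ are nonnegative. Therefore
\[
  \E\bigl[\psi(S_{i+1})-\psi(S_i)\bigm|S_i\bigr]\ge(1-\epsilon)\left(\frac{f(O\mid S_i)}{2k}+\frac{i\,d(O)}{k(k-1)}\right)-\frac{3\Delta\ln n}{\rho}.
\]
Use $f(O\mid S_i)\ge f(O)-f(S)$, take expectations, sum over $i$, and add $\frac12\E[f(S)]$ to both sides. This yields
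\[
  \E[\phi(S)]\ge(1-\epsilon)\cdot\frac{k'}{k}\cdot\frac{k'-1}{k-1}\cdot\frac{\OPT}{2}-\frac{3k\Delta\ln n}{\rho}.
\]
The first three factors have product at least $(1-\epsilon)^2(1-2\epsilon)\ge1-4\epsilon$.
\end{proof}

We close with the lower bounds. They use $f=0$ and a standard kernel argument for linear measurements. Consider a family of distances that depends affinely on a parameter $y\in\R^m$. Run a deterministic algorithm on a parameter $y^0$, and suppose that it makes $q$ calls and outputs $S$. Each answer is an affine function of $y$. Let $\Pi$ be the orthogonal projection onto the span of the gradients of these $q$ functions. For every vector $u$ and scalar $\lambda$, the algorithm receives the same answers on
\[
  y^1=y^0+\lambda(u-\Pi u),
\]
and so it outputs $S$ again. The unit vectors satisfy $\sum_j\|\Pi e_j\|_2^2\le q$. Hence, over any set $J$ of coordinates, the mean of $\|\Pi e_j\|_\infty$ is at most $\sqrt{q/|J|}$. We apply this three times, with a small constant $\eta>0$. In the first two cases the constraint is $|S|\le k$, for a fixed $k\ge2$.
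\begin{enumerate}[a)]
\item Let $d(x,x')=y_x+y_{x'}$ for $x\ne x'$, which is a metric if $y\ge0$. Let $y^0$ be the all-ones vector. If $q\le\eta^2(n-k)$, some $x\notin S$ has $\|\Pi e_x\|_\infty\le\eta$. Take $u=e_x$ and $\lambda=1/\eta$. Then $y^1_x\ge1/\eta$, and all other entries of $y^1$ lie in $[0,2]$. Thus $d(S)\le2k\eta\cdot\OPT$.

\item Let $y$ list all pairwise distances, which form a metric if they lie in $[1,2]$. Let all entries of $y^0$ be $1+\eta$. Let $K$ be a random $k$-subset of $X\setminus S$, and let $u$ be the characteristic vector of the pairs in $K$. Then $\E\|\Pi u\|_\infty\le\binom k2\bigl(q/\binom{n-k}2\bigr)^{1/2}$. If $q\le\eta^2\binom{n-k}2/\binom k2^2$, we can thus fix $K$ with $\|\Pi u\|_\infty\le\eta$. For $\lambda=1-2\eta$, the distances within $K$ lie in $[2-2\eta,2]$ and all others in $[1,1+2\eta]$. Thus $d(S)\le\frac{1+2\eta}{2-2\eta}\OPT$.

\item Let $n$ be even, split $X$ into two halves, and allow one element from each half. Distinct points of the same half have distance $2$, and $y$ lists the distances between the halves. This is a metric if the entries of $y$ lie in $[1,3]$. Let all entries of $y^0$ be $1+2\eta$. If $q\le\eta^2(n^2/4-1)$, some feasible pair $j\ne S$ has $\|\Pi e_j\|_\infty\le\eta$. For $u=e_j$ and $\lambda=2-4\eta$, we get $y^1_j\in[3-4\eta,3]$, and all other entries lie in $[1,1+4\eta]$. Thus $d(S)\le\frac{1+4\eta}{3-4\eta}\OPT$.
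\end{enumerate}
Choosing $\eta$ small enough in each case, we arrive at the following statement.

\begin{theorem}\label{thm:lower}
Fix $k\ge2$ and $\epsilon>0$. A deterministic algorithm for $\MSD$ under the constraint $|S|\le k$ needs $\Omega(n)$ oracle calls to reach the factor $\epsilon$, and $\Omega(n^2)$ calls to reach the factor $1/2+\epsilon$. For partition matroids of rank two, it needs $\Omega(n^2)$ calls to reach the factor $1/3+\epsilon$. These bounds hold even for $f=0$ and unlimited running time.
\end{theorem}

\end{document}
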